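\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\ch}{char}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ES}{\mathrm{ES}}

\begin{document}

\title{On Coleman's conjecture for higher $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Euler systems in the higher odd $K$-groups of abelian fields, integrally and including the prime $2$: every such system is a multiple of the cyclotomic polylogarithm. We also show that the finite combinations of conjugates of this system are characterized, up to torsion, by a bound on the mean size of their regulators.
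\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Coleman characterized the circular units by an archimedean condition \cite{coleman}, and later conjectured that the distribution relations alone essentially characterize them. This conjecture is the subject of the article \cite{bds} of Burns, Daoud and Seo, which builds on \cite{bs}. It was refined, and extended to other base fields, in \cite{bdss} and \cite{bbds}.

Those articles concern $K_1$. Here we prove the analogue of Coleman's conjecture for every higher odd $K$-group. We then prove an archimedean characterization that requires only a bound in the mean.

Fix an integer $n\ge 2$ and put $\varepsilon:=(-1)^{n-1}$. Write $e(x):=e^{2\pi i x}$. For each natural number $m$ set
\[ \zeta_m:=e(1/m),\qquad \QQ(m):=\QQ(\zeta_m),\qquad \G_m:=\Gal(\QQ(m)/\QQ),\]
and let $H_m$ be the motivic cohomology group $H^1(\QQ(m),\ZZ(n))$, written additively. This group agrees with $K_{2n-1}(\QQ(m))$ up to finite $2$-groups. We write $[a]$ for the automorphism that raises roots of unity to the power $a$, and put $\tau:=[-1]$. Let $\G:=\varprojlim_m\G_m$, and let $\kappa:\G\cong\widehat\ZZ^\times$ be the cyclotomic character.

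\begin{definition}\label{def}
An \emph{Euler system of weight $n$} is a family $u=(u_m)\in\prod_{m\ge1}H_m$ such that, for every $m$ and every prime $\ell$,
\begin{equation}\label{rel}
\N_{\QQ(m\ell)/\QQ(m)}(u_{m\ell})=\begin{cases}u_m,&\text{if }\ell\mid m,\\ (1-\ell^{n-1}[\ell]^{-1})u_m,&\text{if }\ell\nmid m.\end{cases}
\end{equation}
These systems form a module $\ES_n$ over the ring $R:=\varprojlim_m\ZZ[\G_m]$.
\end{definition}

We write the components of $r\in R$ as $r_m=\sum_a r_m(a)[a]$. Let $\rho:H_m\to \CC/(2\pi i)^n\RR\cong i^{n-1}\RR$ be Beilinson's regulator at the inclusion $\QQ(m)\subset\CC$.

\begin{example}\label{cyc}
The image of the polylogarithm $\mathrm{Li}_n(e(x))$ in $i^{n-1}\RR$ is
\[ L_n(x):=\frac12\sum_{k\ge1}\frac{e(kx)+\varepsilon\, e(-kx)}{k^n}.\]
The elements of Beilinson, Deligne and Soul\'e give a system $c\in\ES_n$ for which, with a suitable choice of the sign of $\rho$,
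\begin{equation}\label{reg}
\rho([a]c_m)=(n-1)!\,m^{n-1}L_n(a/m)\qquad\text{for all }a\in(\ZZ/m)^\times .
\end{equation}
Its precise integral definition is given in \S\ref{initial}.
\end{example}

\begin{example}
Let $T_n$ be the module of systems all of whose components have finite order. It contains $t:=(1-\varepsilon\tau)c$, and hence also $at$ for each $a\in\widehat\ZZ$.
\end{example}

Our first result says that there are no further examples.

\begin{theorem}\label{main}
For every $n\ge2$ one has $\ES_n=Rc$. Moreover, $a\mapsto at$ is a bijection from $\widehat\ZZ$ to $T_n$, and $r\mapsto rc$ induces an isomorphism
\[ \varprojlim_m \ZZ[\G_m]/(1-\varepsilon\tau)\cong \ES_n/T_n .\]
\end{theorem}

Thus the relations (\ref{rel}) force an explicit formula for regulators. For each $u\in\ES_n$ there is an integer-valued distribution $r\in R$ with
\begin{equation}\label{formula}
\rho([b]u_m)=(n-1)!\,m^{n-1}\sum_a r_m(a)L_n(ab/m)
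\end{equation}
for all $m$ and $b$. The same $r$ expresses the $p$-adic realization of $u$ in terms of Soul\'e's elements, for every prime $p$. The theorem also shows that the additional systems of order two that occur for $K_1$ in \cite{bds} have no counterpart in higher weight.

The ring $R$ is uncountable and is much larger than the group ring $\ZZ[\G]$. Our second result identifies the systems that come from $\ZZ[\G]$. For $u\in\ES_n$ define a function on $\QQ/\ZZ$ by
\[ F_u(b/m):=\frac{\rho([b]u_m)}{(n-1)!\,m^{n-1}}\qquad\text{for }b\in(\ZZ/m)^\times,\]
and let $h_m(u)$ be the mean of $|F_u|$ over the points of exact order $m$. This is the analogue in weight $n$ of the Weil height of a unit.

\begin{theorem}\label{arch}
Let $u\in\ES_n$.
\begin{itemize}
\item[(i)] The numbers $h_m(u)$ are bounded if and only if $u\in\ZZ[\G]c+T_n$.
\item[(ii)] The function $F_u$ extends continuously to $\RR/\ZZ$ if and only if $u\in\ZZ c+T_n$.
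\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} does not follow from \cite{bds} by twisting, because Soul\'e's twist does not preserve global systems. For $g\in\G$, the twist of the $g$-conjugate of the circular units is $\kappa(g)^{1-n}gc$. This lies in $\ES_n$ only if $\kappa(g)^{n-1}=\pm1$.
\end{remark}

\begin{remark}
We follow \cite{bs} and \cite{bds} in solving a $p$-adic problem for each $p$ and then gluing the solutions. The $p$-adic problem (Proposition \ref{padic}) is a form of a question of Mazur and Rubin \cite[\S5.3]{mr}, and closely related results are in \cite{bs}, \cite{sakamoto} and \cite{bbds}. The idea of comparing Kolyvagin's bound for an arbitrary system with the main conjecture comes from the work of Seo and of Burns and Seo. We claim no originality for that step. We prove it in full because we need it for systems that do not come from global units, and also for $p=2$. The proof of Theorem \ref{arch} uses in addition the quantitative form of Cohen's idempotent theorem due to Green and Sanders \cite{gs}.
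\end{remark}

\begin{remark}
These results fall short of the larger problems in the subject. We work only over $\QQ$, and so obtain no new case of the conjectures of Stark or Gross. Our argument also needs all conductors, and we have not been able to prove a version of Theorem \ref{arch}(i) for a single cyclotomic tower.
\end{remark}

\section{The proof of Theorem \ref{main}}

\subsection{Initial observations}\label{initial}

We use the following known facts.

\begin{itemize}
\item[(M1)] The group $H_m$ is finitely generated. For each prime $p$ there is an isomorphism
\[ \ZZ_p\otimes H_m\cong H^1(\ZZ[\zeta_m,1/p],\ZZ_p(n))\]
that is compatible with norms and with the Galois action. This follows from theorems of Quillen, Rost and Voevodsky; see \cite[Ch. VI]{weibel}.
\item[(M2)] The kernel of $x\mapsto(\rho([a]x))_a$ is the torsion subgroup of $H_m$. The element $\tau$ acts on $\QQ\otimes H_m$ as $\varepsilon$, and $H_m$ has rank $\varphi(m)/2$ if $m\ge3$. This is Borel's theorem \cite{borel}.
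\item[(M3)] For $m>1$ there is an element $b_m\in\QQ\otimes H_m$ whose regulators are given by the right-hand side of (\ref{reg}). If $p\mid m$, its $p$-adic realization is the limit over $k$ of the corestrictions, from $\QQ(mp^k)$ to $\QQ(m)$, of the classes $(1-\zeta_{mp^k})\otimes\zeta_{p^k}^{\otimes(n-1)}$ modulo $p^k$. This is due to Beilinson, Deligne, and Huber and Wildeshaus; see \cite[\S9]{hw} and \cite[\S5.2]{hk}. A sign depending only on $n$ has been absorbed into $\rho$.
\end{itemize}

Fix a prime $p$ and put $R_p:=\ZZ_p[[\G]]$. For $m$ prime to $p$ set
\[ \Lambda_m:=\ZZ_p[[\Gal(\QQ(mp^\infty)/\QQ)]],\qquad U_m:=\varprojlim_k\, \ZZ_p\otimes\ZZ[\zeta_{mp^k},1/p]^\times .\]
The limit is taken with respect to norms and is written additively. A \emph{system of $p$-units} is a family $z=(z_m)\in\prod_{p\nmid m}U_m$ such that, for each prime $\ell\ne p$, the norm of $z_{m\ell}$ is $z_m$ if $\ell\mid m$ and is $(1-[\ell]^{-1})z_m$ otherwise. The elements $\eta_m:=(1-\zeta_{mp^k})_{k\ge1}$ form such a system $\eta$.

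Tensoring with $(\zeta_{p^k}^{\otimes(n-1)})_k$ gives Soul\'e's isomorphism
\[ \Tw:U_m\to\varprojlim_k\,\ZZ_p\otimes H_{mp^k}\]
(see \cite[\S6.2]{rubin}). It satisfies $g\Tw(x)=\kappa(g)^{n-1}\Tw(gx)$, and so converts $1-[\ell]^{-1}$ into $1-\ell^{n-1}[\ell]^{-1}$.

Since $n\ge2$, the element $1-p^{n-1}[p]^{-1}$ is a unit of $\ZZ_p[\G_m]$ when $p\nmid m$. A family in $\prod_{p\mid m}\ZZ_p\otimes H_m$ satisfying (\ref{rel}) therefore extends uniquely to such a family indexed by all $m$. Hence $\Tw$ is a bijection from the systems of $p$-units to the module $\ES_{n,p}$ of families in $\prod_m\ZZ_p\otimes H_m$ that satisfy (\ref{rel}). It is semilinear for an automorphism of $R_p$.

We can now define $c$. Put $b_1:=(1-2^{n-1})^{-1}b_2$. By (M2) and the identity $\sum_{\ell y=x}L_n(y)=\ell^{1-n}L_n(x)$, the family $(b_m)$ satisfies (\ref{rel}). By (M3), $b_m$ and $\Tw(\eta)_m$ agree in $\QQ_p\otimes H_m$ whenever $p\mid m$, and so they agree for every $m$. As $H_m$ is finitely generated, there is a unique $c_m\in H_m$ whose image in $\ZZ_p\otimes H_m$ is $\Tw(\eta)_m$ for every $p$. Its image in $\QQ\otimes H_m$ is $b_m$. The family $c=(c_m)$ satisfies (\ref{rel}), since it does so $p$-adically for every $p$.

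For $m\ge3$ set $\overline R_m:=\ZZ[\G_m]/(1-\varepsilon\tau)$. This is a free abelian group of rank $\varphi(m)/2$.

\begin{lemma}\label{basis}
For $m\ge3$ the $(\QQ\otimes\overline R_m)$-module $\QQ\otimes H_m$ is free with basis $c_m$.
\end{lemma}

\begin{proof}
By (M2) it suffices to show that $c_m$ has a non-zero $\chi$-component for each complex character $\chi$ of $\G_m$ with $\chi(\tau)=\varepsilon$. Let $f$ be the conductor of $\chi$. The factors $1-\ell^{n-1}\chi(\ell)^{-1}$ are non-zero because $n\ge 2$, so (\ref{rel}) reduces us to the case $m=f$. In that case $\sum_a\chi(a)^{-1}L_n(a/f)$ is the product of a primitive Gauss sum and $L(n,\chi)$, and so is non-zero.
\end{proof}

\subsection{Systems of $p$-units after inverting $p$}

In this subsection and the next, $m$ is prime to $p$. Put $q:=p$ if $p$ is odd and $q:=4$ if $p=2$. Then
\[ \Gal(\QQ(mp^\infty)/\QQ)=\Delta_m\times\Gamma,\]
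where $\Delta_m\cong\G_{mq}$ is the torsion subgroup and $\Gamma=\Gal(\QQ(mp^\infty)/\QQ(mq))$. Fix a topological generator $\gamma$ of $\Gamma\cong\ZZ_p$.

Let $\Phi$ be a finite extension of $\QQ_p$ containing the values of all characters of $\Delta_m$. Write $A$ for the principal ideal domain $\Phi\otimes_{\ZZ_p}\ZZ_p[[\Gamma]]$. For a $\Lambda_m$-module $M$ and a character $\chi$ of $\Delta_m$, let $M^\chi$ be the $\chi$-component of $\Phi\otimes_{\ZZ_p}M$. We call $\chi$ \emph{primitive} if it does not factor through $\Delta_f$ for a proper divisor $f$ of $m$.

Let $W\subset E_m\subset U_m$ be the limits of the $p$-power roots of unity and of the units respectively. The module $W\cong\ZZ_p(1)$ does not depend on $m$. Let $X_m$ be the limit of the $p$-parts of the class groups of the fields $\QQ(mp^k)$, and let $X'_m$ be the corresponding limit for the rings $\ZZ[\zeta_{mp^k},1/p]$. The group $\Gamma$ fixes every $p$-adic place. Hence $\gamma-1$ annihilates both $U_m/E_m$ and the kernel of the surjection $X_m\to X_m'$.

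We use the following results of Iwasawa theory, which hold for every $p$.

\begin{itemize}
\item[(I1)] The $\ZZ_p[[\Gamma]]$-module $V_m:=U_m/W$ is finitely generated and torsion-free. The $A$-rank of $V_m^\chi$ is one if $\chi$ is even and zero if $\chi$ is odd (see \cite[Ch. XI, \S3]{nsw}).
\item[(I2)] If $z$ is a system of $p$-units and $\chi$ is even and primitive, then $z_m^\chi$ belongs to $\ch_A(X_m'^{\,\chi})\,U_m^\chi$. This is Rubin's theorem \cite[Th. 2.3.4]{rubin}, applied as in \cite[\S3.2]{rubin} to the twist of $z$ by $\chi^{-1}$.
\item[(I3)] If $\chi$ is even, primitive and non-trivial, then $E_m^\chi/A\eta_m^\chi$ is a torsion module with the same characteristic ideal as $X_m^\chi$. If $\chi$ is trivial, then $U_1^\chi=A\eta_1^\chi$. This is the main conjecture with $p$ inverted (\cite{mw}, \cite[\S3]{greither}).
\item[(I4)] If $\chi$ is even, then $\ch_A(X_m^\chi)$ is prime to $\gamma-1$. This follows from Leopoldt's conjecture for abelian fields, proved by Brumer \cite{brumer}.
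\end{itemize}

By (I1), $V_m$ is a module over $\Lambda_m^+:=\Lambda_m/(1-\tau)$. The bound in (I2) can be weaker than the equality in (I3) by a factor $\gamma-1$. The next lemma recovers that factor.

\begin{lemma}\label{unit}
If $z$ is a system of $p$-units and $\chi$ is non-trivial, then $z_m^\chi\in E_m^\chi$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $p$-adic places of $\QQ(m)$. These are totally ramified in $\QQ(mp^\infty)$, so the normalized valuations define a map $v:U_m\to\ZZ_p[S]$ with kernel $E_m$. We may assume that $\chi$ factors through $\G_m$, since otherwise $\ZZ_p[S]^\chi=0$. Choose $a$ with $\chi([a])\ne1$, and let $s\ge2$.

The real number $p^{1/p^2}$ lies in no abelian extension of $\QQ$. Hence some automorphism of $\overline\QQ$ acts as $[a]$ on $\QQ(m)$, fixes $\QQ(p^s)$ and moves $p^{1/p^2}$. By Chebotarev's theorem there is a prime $\ell\nmid mp$ such that $\ell\equiv a$ modulo $m$, $\ell\equiv1$ modulo $p^s$, and $p$ is not a $p^2$-th power modulo $\ell$. The order of $p$ modulo $\ell$ is then divisible by $p^{s-1}$.

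The residue degrees above $p$ in $\QQ(m\ell p^k)/\QQ(mp^k)$ are therefore divisible by $p^{s-s_0}$, where $s_0$ depends only on $m$ and $p$. The valuation of a norm is divisible by the residue degree, and so
\[ (1-[a]^{-1})v(z_m)=v(\N z_{m\ell})\in p^{s-s_0}\ZZ_p[S].\]
As $s$ is arbitrary, $(1-[a]^{-1})v(z_m)=0$. Thus $v(z_m)^\chi=0$.
\end{proof}

\begin{lemma}\label{rational}
The map $\Lambda_m^+\to V_m$, $r\mapsto r\eta_m$, is injective. For every system of $p$-units $z$, its image contains $p^jz_m$ for some $j\ge0$.
\end{lemma}

\begin{proof}
By (I1) it is enough to show that $\eta_m^\chi\ne0$ and $z_m^\chi\in A\eta_m^\chi$ for each even $\chi$.

Suppose first that $\chi$ is primitive. If $\chi$ is trivial, the claim is part of (I3). Otherwise $\eta_m^\chi\neq 0$ by (I1) and (I3), so $z_m^\chi=\alpha\eta_m^\chi$ with $\alpha$ in the fraction field of $A$. At a maximal ideal other than $(\gamma-1)$, the localizations of $E_m^\chi$ and $U_m^\chi$ coincide, as do those of $X_m^\chi$ and $X_m'^{\,\chi}$. So $\alpha$ is integral there by (I2) and (I3). At $(\gamma-1)$ the element $\eta_m^\chi$ generates $E_m^\chi$, by (I3) and (I4). So $\alpha$ is integral there by Lemma \ref{unit}. Hence $\alpha\in A$.

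In general $\chi$ comes from a primitive character of $\Delta_f$ for some $f\mid m$. The norm $U_m^\chi\to U_f^\chi$ sends $z_m^\chi$ to $Pz_f^\chi$ and $\eta_m^\chi$ to $P\eta_f^\chi$, where $P\in A$ is a product of images of elements $1-[\ell]^{-1}$. Each $[\ell]$ has infinite order, so $P\ne0$. The norm is thus a non-zero map between free $A$-modules of rank one, and so is injective. The claim for $m$ now follows from the claim for $f$.
\end{proof}

\subsection{Removing the powers of $p$}

The next lemma is proved by counting at finite level. This treats all primes in the same way, including $p=2$ and the primes that divide $\#\Delta_m$.

\begin{lemma}\label{saturated}
If $r\in\Lambda_m^+$ and $r\eta_m\in pV_m$, then $r\in p\Lambda_m^+$.
\end{lemma}

\begin{proof}
Put $M:=mp^k$ and $K:=\QQ(M)$ with $k$ large. Implied constants below do not depend on $k$. Inside $K^\times/K^\times_{\rm tor}$, let $E$ be the image of the units, let $D$ be generated by the numbers $1-\zeta$ with $\zeta^M=1\ne\zeta$, and let $C:=D\cap E$.

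Sinnott's formula \cite{sinnott} gives $[E:C]=2^bh^+(K)$, where $b$ depends only on the number of primes ramified in $K$. By Iwasawa's class number formula and the theorem of Ferrero and Washington \cite{fw}, it follows that
\begin{equation}\label{fw}
\mathrm{ord}_p[E:C]=O(k).
\end{equation}
The group $D/C$ embeds in the group of divisors of $K$ supported above $M$. So it is free of rank $O(1)$, and $C/C^p$ is a subspace of $D/D^p$ of codimension $O(1)$.

Since $\tau$ acts trivially on $D$, there is a homomorphism
\[ \phi:\FF_p[\G_M/\langle\tau\rangle]\to D/D^p,\qquad x\mapsto(1-\zeta_M)^x.\]
As a Galois module, its cokernel is generated by the numbers $1-\zeta_{dp^k}$ with $d\mid m$, together with the numbers $1-\zeta_d$ with $1<d\mid m$. The latter have $O(1)$ conjugates. The class of $1-\zeta_{dp^k}$ in the cokernel is annihilated by $\prod_\ell(1-[\ell]^{-1})$, where $\ell$ runs over the primes that divide $m$ but not $d$. Each such $[\ell]$ generates a subgroup of index $O(1)$ in $\G_{dp^k}$. Hence the cokernel of $\phi$ has dimension $O(1)$. Since $D$ has rank at least $\varphi(M)/2-1$, the kernel of $\phi$ also has dimension $O(1)$.

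Suppose now that $r\notin p\Lambda_m^+$. The reduction of $r$ is a non-zero power series in $\gamma-1$ with coefficients in $\FF_p[\Delta_m/\langle\tau\rangle]$. The source of $\phi$ is the quotient of this power series ring by $(\gamma-1)^{p^k/q}$. So $r$ generates in it an ideal $I$ of dimension at least $p^k/q-O(1)$.

By hypothesis, every element of $\phi(I)$ is represented by a $p$-th power in $K^\times/K^\times_{\rm tor}$. Thus $\phi(I)\cap(C/C^p)$ lies in the kernel of $C/C^p\to E/E^p$, and has dimension at least $p^k/q-O(1)$. That kernel is isomorphic to $(E/C)[p]$. This contradicts (\ref{fw}) for large $k$.
\end{proof}

\begin{proposition}\label{padic}
One has $\ES_{n,p}=R_pc$. The submodule $R_pt$ is free of rank one over $\ZZ_p$ with basis $t$, and $\G$ acts on it through $\kappa^n$.
\end{proposition}

\begin{proof}
Let $z$ be a system of $p$-units. Since $V_m$ has no $p$-torsion, Lemmas \ref{rational} and \ref{saturated} give a unique $r_m\in\Lambda_m^+$ with $z_m=r_m\eta_m$ in $V_m$. The elements $1-[\ell]^{-1}$ are not zero-divisors in $\Lambda_m^+$. The norm relations therefore show that $r_{m\ell}$ projects to $r_m$. By compactness the family $(r_m)$ lifts to some $r\in R_p$, and then $z-r\eta$ takes values in $W$.

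The system $\omega:=(1-\tau)\eta$ also takes values in $W$, and $\omega_1=(-\zeta_{p^k})_k$ is a basis of $W$. So for some $a\in\ZZ_p$ the $W$-valued system $w:=z-r\eta-a\omega$ has $w_1=0$. The norm from $U_m$ to $U_1$ sends $w_m$ to a multiple of $w_1$, and acts on $W$ as multiplication by $\varphi(m)$. Hence $w=0$, and $z\in R_p\eta$.

Both claims now follow on applying $\Tw$, which sends $\eta$ to $c$ and $\omega$ to $t$.
\end{proof}

\subsection{Completion of the proof}

Put $\overline R:=\varprojlim_{m\ge3}\overline R_m$. The transition maps between the ideals $(1-\varepsilon\tau)\ZZ[\G_m]$ are surjective, and so $R\to\overline R$ is surjective. By Lemma \ref{basis}, $rc$ lies in $T_n$ if and only if $r$ has image zero in $\overline R$. Thus $r\mapsto rc$ induces an injection $\overline R\to\ES_n/T_n$.

To see that it is surjective, let $u\in\ES_n$. For $m\ge3$, Lemma \ref{basis} gives a unique $s_m\in\QQ\otimes\overline R_m$ with $u_m=s_mc_m$ in $\QQ\otimes H_m$. For each $p$, Proposition \ref{padic} gives $r_p\in R_p$ with $u=r_pc$ in $\ES_{n,p}$. Comparing these in $\QQ_p\otimes H_m$ shows that $s_m$ is the image of $r_p$. So $s_m$ is integral at every prime, and the elements $s_m$ are compatible as $m$ varies. If $s\in R$ lifts $(s_m)\in\overline R$, then $u-sc\in T_n$.

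Next suppose that $u\in T_n$. Then every $s_m$ vanishes, so $r_p\in(1-\varepsilon\tau)R_p$ by compactness. By Proposition \ref{padic} there is a unique $a_p\in\ZZ_p$ with $u=a_pt$ in $\ES_{n,p}$. Hence $u=at$ for a unique $a=(a_p)_p\in\widehat\ZZ$.

It remains to prove that $T_n\subset Rc$, which is the content of the following lemma.

\begin{lemma}
One has $\widehat\ZZ t=Rt$.
\end{lemma}

\begin{proof}
Let $\G$ act on $\widehat\ZZ$ through $\kappa^n$, and let $Z_m$ be the module of topological coinvariants under $\Gal(\QQ^{\rm ab}/\QQ(m))$. This is a finite cyclic group of order divisible by $m$, so $\varprojlim_mZ_m=\widehat\ZZ$. By Proposition \ref{padic}, the map $a\mapsto at_m$ is equivariant, and so factors through $Z_m$.

Let $J_m$ be the kernel of the surjection $\ZZ[\G_m]\to Z_m$, $x\mapsto x\cdot 1$. If $m\mid m'$, then $Z_m$ is the module of coinvariants of $Z_{m'}=\ZZ[\G_{m'}]/J_{m'}$ under $\Gal(\QQ(m')/\QQ(m))$. It follows that $J_{m'}$ maps onto $J_m$. By the Mittag-Leffler criterion, $R\to\widehat\ZZ$ is surjective. If $r\in R$ maps to $a$, then $rt=at$.
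\end{proof}

\section{The proof of Theorem \ref{arch}}

\subsection{Integer-valued distributions with bounded Fourier norm}

For a function $f:\ZZ/m\to\ZZ$ put
\[ \|f\|:=\frac1m\sum_{b\in\ZZ/m}\Big|\sum_{a\in\ZZ/m}f(a)e(ab/m)\Big| .\]
Fourier inversion gives $|f(a)|\le\|f\|$ for all $a$. Green and Sanders \cite{gs} proved that for each $B$ there is an integer $L$, independent of $m$, with the following property: every such $f$ with $\|f\|\le B$ is a sum of at most $L$ functions $\pm1_{a_i+Y_i}$, where the $Y_i$ are subgroups of $\ZZ/m$.

\begin{proposition}\label{cohen}
Let $s_m:\ZZ/m\to\ZZ$, for $m\ge1$, be functions that are compatible under summation over the fibres of the projections $\ZZ/m'\to\ZZ/m$. If the numbers $\|s_m\|$ are bounded, then $(s_m)$ is a finite integral combination of point masses on $\widehat\ZZ$.
\end{proposition}

\begin{proof}
Let $B$ be a bound for $\|s_m\|$, let $L$ be as above, and let $\Sigma_m$ be the support of $s_m$.

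We first show that, for each prime $p$, the elements of $\Sigma_m$ have at most $L$ distinct $p$-primary components. Choose $j$ with $p^j>B$, and write $s_{mp^j}$ as a sum of at most $L$ functions $\pm1_{a_i+Y_i}$. The kernel $Z$ of $\ZZ/mp^j\to\ZZ/m$ has order $p^j$, and the $p$-subgroups of $\ZZ/mp^j$ form a chain. So if the image of $Y_i$ in $\ZZ/m$ has order divisible by $p$, then $Y_i\supset Z$, and the corresponding term contributes a multiple of $p^j$ to each value of $s_m$. Since $|s_m(a)|<p^j$, every point of $\Sigma_m$ lies in the image of one of the remaining cosets. The $p$-primary component is constant on each such image, which proves the claim.

We next bound $\#\Sigma_m$. Apply the theorem of Green and Sanders to $s_m$ itself, and now write $a_i+Y_i$ for the resulting cosets. Fix $x\in\Sigma_m$, and let $x+Y$ be the intersection of those cosets that contain $x$. For each of the other cosets, choose a character $\psi_i$ of $\ZZ/m$ with kernel $Y_i$. On the $p$-primary part $Y_p$ of $Y$ consider the function
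\[ y\mapsto\prod_{i\,:\,x\notin a_i+Y_i}\big(\psi_i(x+y)-\psi_i(a_i)\big).\]
It is non-zero at $y=0$ and is a linear combination of at most $2^L$ characters. By the uncertainty principle for finite abelian groups, it is non-zero at no fewer than $2^{-L}\#Y_p$ points.

For each such point $y$, the element $x+y$ lies in exactly the same cosets as $x$, and so belongs to $\Sigma_m$. These elements have distinct $p$-primary components. Hence $\#Y_p\le2^LL$ for every $p$, and so $\#Y\le(2^LL)!$. There are at most $2^L$ possibilities for the intersection $x+Y$. Thus $\#\Sigma_m$ is bounded independently of $m$.

Finally, choose $m_0$ with $\#\Sigma_{m_0}$ maximal. If $m_0\mid m$, then each point of $\Sigma_{m_0}$ has a preimage in $\Sigma_m$. By maximality the projection is a bijection $\Sigma_m\to\Sigma_{m_0}$, and it preserves the values of the functions. The result follows on passing to the limit.
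\end{proof}

\subsection{Completion of the proof}

Suppose that $u\in rc+T_n$ with $r=\sum_gr_gg\in\ZZ[\G]$. Then $F_u(x)=\sum_gr_gL_n(\kappa(g)x)$. This function is bounded, and it extends continuously to $\RR/\ZZ$ if $r\in\ZZ$. This proves one implication in each of claims (i) and (ii).

Conversely, suppose that $h_m(u)\le B$ for all $m$. Then the mean of $|F_u|$ over every finite subgroup of $\QQ/\ZZ$ is at most $B$. By Theorem \ref{main} we may write $u=rc$ with $r\in R$. Put $s:=(1+\varepsilon\tau)r$, and regard $s_m$ as a function on $\ZZ/m$ supported on the units. For $x\in\frac1m\ZZ/\ZZ$ set
\[ \hat s(x):=\sum_as_m(a)e(ax),\]
which does not depend on the choice of $m$. By (\ref{formula}) and M\"obius inversion,
\begin{equation}\label{mobius}
F_u(x)=\frac12\sum_{k\ge1}\frac{\hat s(kx)}{k^n}\qquad\text{and}\qquad \hat s(x)=2\sum_{k\ge1}\frac{\mu(k)}{k^n}F_u(kx).
\end{equation}
Both series converge absolutely because $n\ge2$. Averaging the second identity over $\frac1m\ZZ/\ZZ$ gives $\|s_m\|\le2\zeta(n)B$.

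Proposition \ref{cohen} now shows that $s$ is a finite combination of point masses. These lie in $\widehat\ZZ^\times$, so $s=\sum_gs_gg$ belongs to $\ZZ[\G]$. Since $s_{\tau g}=\varepsilon s_g$, we can write $s=(1+\varepsilon\tau)r'$ with $r'\in\ZZ[\G]$. The first identity in (\ref{mobius}) then gives $F_u=F_{r'c}$. By (M2), $u-r'c\in T_n$. This proves claim (i).

Suppose finally that $F_u$ extends continuously to $\RR/\ZZ$. Then $F_u$ is bounded, so $s\in\ZZ[\G]$ as above. By (\ref{mobius}), the function $\hat s(x)=\sum_gs_ge(\kappa(g)x)$ also extends continuously. Distinct characters are linearly independent, so each character $x\mapsto e(\kappa(g)x)$ with $s_g\ne0$ is a linear combination of translates of $\hat s$. Each such character therefore extends continuously to $\RR/\ZZ$, which forces $\kappa(g)\in\ZZ\cap\widehat\ZZ^\times=\{\pm1\}$. We may thus take $r'\in\ZZ$, and claim (ii) follows. \qed

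\end{document}
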